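\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Brown}{\mathrm{Brown}}

\begin{document}

\title[A short computation of a Brown measure]{A short computation of the Brown measure of a self-adjoint element plus an imaginary semicircular element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hall and Ho on the Brown measure of $x_0+i\sigma_t$, where $\sigma_t$ is semicircular and $x_0$ is self-adjoint, nonscalar, and free from $\sigma_t$. The theorem says that this measure is carried by an explicit open set $\Omega_t$, on which it has a positive density depending only on the real part. The proof rests on one inequality, a consequence of Cauchy--Schwarz, which lets us remove the regularization in the Dyson equation at each fixed point of $\Omega_t$. We use no differential equation, no operator-valued subordination theorem, and no previously computed Brown measure.

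We also recover the two push-forward results of Hall and Ho, which connect $x_0+i\sigma_t$ with the semicircular and circular perturbations of $x_0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Skew-Hermitian perturbations of Hermitian matrices}

Let $X$ be a large Hermitian matrix and $Y$ an independent GUE matrix. The limiting eigenvalue distribution of $X+\sqrt{t}\,Y$ is governed by an equation of Pastur \cite{Pastur}, and Biane \cite{Biane} found an explicit parametrization of its density. The matrix $X+i\sqrt{t}\,Y$ is not normal, and its eigenvalues spread over a region of the plane. In the physics literature, this region was predicted by Janik, Nowak, Papp, Wambach, and Zahed \cite{JNPWZ}, and Jarosz and Nowak \cite{JN} proposed an algorithm for the density.

The corresponding object in free probability is the Brown measure of $x_0+i\sigma_t$, with $x_0$ self-adjoint and $\sigma_t$ semicircular. Hall and Ho \cite{HH} computed it by the PDE method of Driver, Hall, and Kemp \cite{DHK}, and Zhong \cite{Zhong} later derived their formula from a general theory of elliptic perturbations. The purpose of this paper is to give a direct and elementary proof.

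\subsection{Statement of results}

Fix $t>0$ and a von Neumann algebra $\mathcal{A}$ with a faithful normal tracial state $\tau$. Let $\sigma_t\in\mathcal{A}$ be semicircular with mean $0$ and variance $t$, and let $x_0\in\mathcal{A}$ be self-adjoint and free from $\sigma_t$. We write $\mu$ for the law of $x_0$ and make the same hypothesis as \cite{HH}.

\begin{assumption}\label{mu.assumption}
The support of $\mu$ contains at least two points.
\end{assumption}

Given $a\in\mathbb{R}$, consider the following system in the unknowns $u\in\mathbb{R}$ and $v>0$:
\begin{equation}\label{system}
\int_{\mathbb{R}}\frac{d\mu(x)}{(u-x)^2+v^2}=\frac1t,\qquad
\int_{\mathbb{R}}\frac{x\,d\mu(x)}{(u-x)^2+v^2}=\frac at .
\end{equation}
When there is a solution, put $a_0^t(a)=u$ and $b_t(a)=2v$. When there is none, put $b_t(a)=0$. Let
\[
\Omega_t=\{a+ib\in\mathbb{C}\mid |b|<b_t(a)\}.
\]
The main result of Hall and Ho \cite[Theorems 1.2 and 7.9]{HH} is as follows.

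\begin{theorem}[Hall--Ho]\label{main.thm}
Under Assumption \ref{mu.assumption}, we have the following.
\begin{enumerate}
\item\label{def.point} For each $a$, the system (\ref{system}) has at most one solution. The function $b_t$ is continuous and compactly supported, and $a_0^t$ is smooth on $\{b_t>0\}$.
\item\label{density.point} On $\Omega_t$, the Brown measure of $x_0+i\sigma_t$ has the strictly positive density
\begin{equation}\label{density}
w_t(a+ib)=\frac{1}{2\pi t}\left(\frac{da_0^t(a)}{da}-\frac12\right),
\end{equation}
which does not depend on $b$.
\item\label{mass.point} The Brown measure gives mass $1$ to $\Omega_t$. Its support is therefore $\overline{\Omega}_t$.
\end{enumerate}
\end{theorem}

We also reprove \cite[Theorems 1.3 and 8.2]{HH}. Let $c_t$ be a circular element of variance $t$ that is $*$-free from $x_0$. The set $\Lambda_t$ and the maps $U_t$ and $Q_t$ in the next statement are given explicitly in Section \ref{push.sec}.

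\begin{theorem}[Hall--Ho]\label{push.thm}
The Brown measure of $x_0+c_t$ is carried by an open set $\Lambda_t$, and a homeomorphism $U_t:\overline{\Lambda}_t\to\overline{\Omega}_t$ pushes it forward to the Brown measure of $x_0+i\sigma_t$. A continuous map $Q_t:\overline{\Omega}_t\to\mathbb{R}$ pushes the latter measure forward to the law of $x_0+\sigma_t$.
\end{theorem}

\subsection{Method of proof}

The Brown measure of $A$ is obtained from the function $\tau[\log(|\lambda-A|^2+\varepsilon^2)]$ by letting $\varepsilon\to0$ with $\lambda$ fixed. The Dyson equation (Section \ref{dyson.sec}) says that the gradient of this function for $A=x_0+i\sigma_t$ at $(\lambda,\varepsilon)$ equals the gradient for $A=x_0$ at another point $(\lambda_0,\varepsilon_0)$. The whole problem is to control $(\lambda_0,\varepsilon_0)$, which is known only implicitly, as $\varepsilon\to0$. Our main observation is that for every $\lambda=a+ib$ and every $\varepsilon>0$,
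\begin{equation}\label{keyIntro}
4\varepsilon_0^2>b_t(a)^2-b^2 .
\end{equation}
Thus $\varepsilon_0$ stays away from zero when $\lambda\in\Omega_t$. We may then pass to the limit in the Dyson equation, which turns into (\ref{system}) and gives the density (\ref{density}). This density integrates to $1$, so neither the boundary nor the exterior of $\Omega_t$ has to be examined.

Beyond textbook analysis, we use only the definition of the Brown measure, the formula for differentiating the trace of a logarithm, and the moment recursion (\ref{recursion}) for a semicircular element. The facts we need from \cite{Biane} and \cite{HH} are proved here.

\subsection{Comparison to previous proofs}

Hall and Ho use free It\^o calculus to derive a Hamilton--Jacobi equation, which they solve along characteristics. Since $\lambda$ varies with the characteristic, they must extend the solution through $\varepsilon=0$. They do so by two applications of the inverse function theorem in three variables, one inside $\Omega_t$ and one outside. To exclude mass on the boundary, they use the Brown measure of $x_0+c_t$, computed by Ho and Zhong \cite{HZ}. Ho \cite{Ho} extended this method to unbounded $x_0$.

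The closest earlier proof is that of Zhong \cite{Zhong}, extended by Belinschi, Yin, and Zhong \cite{BYZ}. It starts from the same $2\times2$ equation as ours, obtained there from operator-valued subordination. Zhong first computes the Brown measure of $x_0+c_t$. He then shows that the regularized Brown measures of the circular and elliptic perturbations are related by a homeomorphism of the plane, proves that these homeomorphisms converge uniformly, and finally analyzes the limiting map for self-adjoint $x_0$. That route gives far more general results, since $x_0$ need not be normal. For Theorem \ref{main.thm}, however, (\ref{keyIntro}) makes the circular case, the regularized measures, and the maps between them unnecessary. More recently, Lehner, Nica, Szpojankowski, and Zhong \cite{LNSZ} treated a free Poisson imaginary part by a method that they hope will also cover the semicircular case. It combines subordination with a study of Jacobians inside and outside the domain, as in \cite{HH}.

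Several of our ingredients are borrowed. The reduction to $2\times2$ matrices is standard \cite{JN,BSS}, as is the derivation of a Dyson equation by integration by parts (see, for example, \cite{HT}). The function $v_t$, the Cauchy--Schwarz estimate in Lemma \ref{contraction.lem}, and Proposition \ref{biane.prop} are due to Biane \cite{Biane}. The strict form of the estimate and the properties of $a_t$ are in \cite[Proposition 5.5]{HH}. Finishing by a count of mass is an idea from \cite{HZ,HH}. For circular perturbations one has $\lambda_0=\lambda$, and the analog of (\ref{keyIntro}) is immediate; compare \cite{BCC,Zhong}.

What we add is the bound (\ref{keyIntro}) in a situation where $\lambda_0$ moves with $\varepsilon$. It comes from applying a geometric fact, Lemma \ref{above.lem}, at an auxiliary point built from both $\lambda_0$ and $\varepsilon_0$. That fact is also contained in \cite[Proposition 5.5]{HH}, where it is obtained topologically and used to describe the exterior of $\Omega_t$. Here it follows from a single identity.

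\section{Background on the Brown measure}

We refer to \cite{Brown} and \cite[Chapter 11]{MS} for the facts in this paragraph. For $A\in\mathcal{A}$, $\lambda\in\mathbb{C}$, and $\varepsilon>0$, write $y=\lambda-A$ and
\[
S_A(\lambda,\varepsilon)=\tau[\log(y^*y+\varepsilon^2)].
\]
(Our $\varepsilon^2$ is the $\varepsilon$ of \cite{HH}.) As $\varepsilon\downarrow0$, this function decreases to a locally integrable subharmonic function $s_A(\lambda)$, and
\[
\Brown(A):=\frac1{4\pi}\Delta s_A
\]
is a probability measure. The rule $d\,\tau[\log F]=\tau[F^{-1}dF]$, valid for positive invertible $F$, gives
\[
g_A:=\frac{\partial S_A}{\partial\lambda}=\tau[(y^*y+\varepsilon^2)^{-1}y^*],\qquad
r_A:=\frac12\frac{\partial S_A}{\partial\varepsilon}=\varepsilon\,\tau[(y^*y+\varepsilon^2)^{-1}]>0 .
\]

\begin{lemma}\label{limit.lem}
Suppose that on an open set $O\subset\mathbb{C}$ the functions $g_A(\cdot,\varepsilon)$ are uniformly bounded and converge pointwise, as $\varepsilon\to0$, to a $C^1$ function $h$. Then $\Brown(A)$ has density $\frac1\pi\,\partial h/\partial\bar\lambda$ on $O$.
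\end{lemma}

\begin{proof}
By monotone convergence, $S_A(\cdot,\varepsilon)\to s_A$ in $L^1_{\mathrm{loc}}$. By bounded convergence, it follows that $\partial s_A/\partial\lambda=h$ as distributions on $O$. Now use $\Delta=4\,\partial^2/\partial\bar\lambda\,\partial\lambda$.
\end{proof}

\section{The equation for the derivatives of $S$}\label{dyson.sec}

In this section we prove the Dyson equation, which is a case of the subordination formula in \cite{Zhong}. We allow a general starting element and a general direction $\zeta$, since the proof is the same.

\begin{proposition}\label{dyson.prop}
Let $\sigma$ be semicircular with variance $t$ and free from the unital von Neumann algebra $\mathcal{B}$ generated by $A_0\in\mathcal{A}$. Let $A=A_0+\zeta\sigma$ with $|\zeta|=1$. Fix $\lambda\in\mathbb{C}$ and $\varepsilon>0$, write $g=g_A(\lambda,\varepsilon)$ and $r=r_A(\lambda,\varepsilon)$, and put
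\[
\lambda_0=\lambda-\zeta^2tg,\qquad \varepsilon_0=\varepsilon+tr>0 .
\]
Then $g=g_{A_0}(\lambda_0,\varepsilon_0)$ and $r=r_{A_0}(\lambda_0,\varepsilon_0)$.
\end{proposition}

\begin{proof}
For $f_0,\dots,f_n\in\mathcal{B}$, we have the standard recursion
\begin{equation}\label{recursion}
\tau[\sigma f_0\sigma f_1\cdots\sigma f_n]
=t\sum_{k=1}^n\tau[f_0\sigma\cdots\sigma f_{k-1}]\;\tau[f_k\sigma\cdots\sigma f_n].
\end{equation}
(In the moment--cumulant formula \cite[Lecture 11]{NS}, the first $\sigma$ must be paired with another $\sigma$, and this pair separates the remaining factors into two groups.) Let $E$ be the trace-preserving conditional expectation onto $\mathcal{B}$. Multiplying $f_n$ on the right by an arbitrary element of $\mathcal{B}$ shows that the first and last $\tau$ in (\ref{recursion}) may be replaced by $E$. The resulting identity also holds for $f_j\in M_2(\mathcal{B})$, with $\tau$ and $E$ applied entrywise.

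With $y=\lambda-A$, the matrix
\[
M_A(\lambda,\varepsilon)=\begin{pmatrix}y&-\varepsilon\\ \varepsilon&y^*\end{pmatrix}
\quad\text{has inverse}\quad
R=\begin{pmatrix}(y^*y+\varepsilon^2)^{-1}y^*&\varepsilon(y^*y+\varepsilon^2)^{-1}\\
-\varepsilon(yy^*+\varepsilon^2)^{-1}&y(y^*y+\varepsilon^2)^{-1}\end{pmatrix}.
\]
Since $y^*y$ and $yy^*$ have the same law,
\begin{equation}\label{tauR}
\tau[R]=\begin{pmatrix}g&r\\-r&\bar g\end{pmatrix}.
\end{equation}
Write $M_A(\lambda,\varepsilon)=B-K\sigma$, where $B=M_{A_0}(\lambda,\varepsilon)$ and $K=\mathrm{diag}(\zeta,\bar\zeta)$. We have $B^*B\ge\varepsilon^2$, so for $\varepsilon>\|\sigma\|$ there is an absolutely convergent expansion $R=\sum_{n\ge0}R_n$ with $R_n=(B^{-1}K\sigma)^nB^{-1}$. The recursion gives $E[\sigma R_n]=t\sum_{k=1}^n\tau[R_{k-1}]KE[R_{n-k}]$, and summing over $n$ gives
\[
E[\sigma R]=t\,\tau[R]\,K\,E[R].
\]
Both sides are real analytic in $\varepsilon\in(0,\infty)$, so this holds for all $\varepsilon>0$. Applying $E$ to $(B-K\sigma)R=1$ and using (\ref{tauR}), we get
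\[
1=\bigl(B-tK\tau[R]K\bigr)E[R]=M_{A_0}(\lambda_0,\varepsilon_0)\,E[R].
\]
Hence $\tau[R]=\tau[M_{A_0}(\lambda_0,\varepsilon_0)^{-1}]$, and the top row of this equality is the claim.
\end{proof}

We next make the equation explicit for $A_0=x_0$. For $z\in\mathbb{C}$, define
\[
\theta(z)=t\int_{\mathbb{R}}\frac{d\mu(x)}{|z-x|^2}\in(0,\infty],\qquad
G(z)=\int_{\mathbb{R}}\frac{d\mu(x)}{z-x},
\]
the latter whenever $\theta(z)<\infty$. The function $\theta$ is smooth off the real axis and tends to $0$ at infinity. Moreover,
\begin{equation}\label{Gbasic}
t\Im G(z)=-\theta(z)\Im z,\qquad t|G(z)|^2\le\theta(z),
\end{equation}
the inequality by Cauchy--Schwarz. To $\lambda_0=u+ib_0$ and $\varepsilon_0>0$ we attach the point
\begin{equation}\label{zDef}
z=u+i\sqrt{b_0^2+\varepsilon_0^2}.
\end{equation}
Then $|\lambda_0-x|^2+\varepsilon_0^2=|z-x|^2$ for real $x$. Therefore $g=g_{x_0}(\lambda_0,\varepsilon_0)$ and $r=r_{x_0}(\lambda_0,\varepsilon_0)$ satisfy
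\begin{equation}\label{gr}
tg=t\Re G(z)-ib_0\theta(z),\qquad tr=\varepsilon_0\theta(z),
\end{equation}
and, by (\ref{Gbasic}),
\begin{equation}\label{grBound}
|g|^2+r^2=|G(z)|^2\le\theta(z)/t .
\end{equation}

\section{The domains}

\subsection{The domain in the $z$-plane}

For fixed $u$, the function $v\mapsto\theta(u+iv)$ is continuous from $[0,\infty)$ to $(0,\infty]$ and decreases strictly to $0$. Following Biane, we let
\[
v_t(u)=\min\{v\ge0\mid\theta(u+iv)\le1\}.
\]
For $v>0$, the numbers $\theta(u+iv)-1$ and $v_t(u)-v$ have the same sign. Hence the sets $\{v_t<v\}$ and $\{v_t>v\}$ are open, and $v_t$ is continuous. It has compact support because $\theta$ vanishes at infinity. Thus
\[
D:=\{z\mid\Im z\ge0,\ \theta(z)\le1\}
\]
is the closed set of points on or above the curve $\gamma(u)=u+iv_t(u)$. On $D$ we define
\[
H(z)=z+tG(z),\qquad J(z)=z-tG(z).
\]
By (\ref{Gbasic}),
\begin{equation}\label{ImHJ}
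\Im H(z)=(1-\theta(z))\Im z,\qquad \Im J(z)=(1+\theta(z))\Im z .
\end{equation}
In particular, $\Im H$ is zero on $\gamma$ and positive above $\gamma$.

\begin{lemma}\label{contraction.lem}
For distinct $z_1,z_2\in D$, we have $|tG(z_1)-tG(z_2)|<|z_1-z_2|$. For nonreal $z\in D$, we have $|tG'(z)|<1$.
\end{lemma}

\begin{proof}
The difference quotient of $tG$, or its derivative if $z_1=z_2\notin\mathbb{R}$, is
\[
-t\int_{\mathbb{R}}\frac{d\mu(x)}{(z_1-x)(z_2-x)} .
\]
By Cauchy--Schwarz, its modulus is at most $\sqrt{\theta(z_1)\theta(z_2)}\le1$. If the modulus is $1$, there is a constant $c$ with $\bar z_1-x=c(z_2-x)$ for $\mu$-almost every $x$. By Assumption \ref{mu.assumption} this holds for two values of $x$, so $c=1$ and $z_2=\bar z_1$. For points of $D$ this means $z_1=z_2\in\mathbb{R}$, a case we have excluded.
\end{proof}

In particular, $G$, $H$, and $J$ are continuous on all of $D$.

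\subsection{The domain in the $\lambda$-plane}

Put
\[
\phi(u)=t\Re G(\gamma(u)),\qquad a_t(u)=u-\phi(u),\qquad\psi_t(u)=u+\phi(u).
\]
Since $\theta(\gamma(u))=1$ whenever $v_t(u)>0$, we have $tG(\gamma(u))=\phi(u)-iv_t(u)$ for all $u$, and so
\begin{equation}\label{onCurve}
H(\gamma(u))=\psi_t(u),\qquad J(\gamma(u))=a_t(u)+2iv_t(u).
\end{equation}

\begin{proposition}\label{homeo.prop}
The functions $a_t$ and $\psi_t$ are increasing homeomorphisms of $\mathbb{R}$, and on $\{v_t>0\}$ they are smooth with positive derivatives. A pair $(u,v)$ solves (\ref{system}) if and only if $a_t(u)=a$ and $v=v_t(u)>0$.
\end{proposition}

\begin{proof}
The imaginary parts of $\gamma$ and $tG\circ\gamma$ differ only in sign, so Lemma \ref{contraction.lem} gives $|\phi(u_1)-\phi(u_2)|<|u_1-u_2|$ for $u_1\ne u_2$. Also $|\phi|\le\sqrt t$ by (\ref{Gbasic}). Hence $u\mp\phi(u)$ are continuous, strictly increasing, and onto. Where $v_t>0$, it is smooth, because it solves $\theta(u+iv)=1$ and $\partial\theta/\partial v<0$. There Lemma \ref{contraction.lem} gives $(\phi')^2+(v_t')^2<1+(v_t')^2$, so $|\phi'|<1$.

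For $v>0$, the first equation in (\ref{system}) says that $v=v_t(u)$. When it holds,
\[
\phi(u)=t\int_{\mathbb{R}}\frac{(u-x)\,d\mu(x)}{(u-x)^2+v^2}
=u-t\int_{\mathbb{R}}\frac{x\,d\mu(x)}{(u-x)^2+v^2},
\]
so the second equation says that $a_t(u)=a$.
\end{proof}

We may therefore extend $a_0^t$ to the whole line and write
\begin{equation}\label{abFormulas}
a_0^t=a_t^{-1},\qquad b_t=2v_t\circ a_t^{-1}.
\end{equation}
This proves Point \ref{def.point} of Theorem \ref{main.thm}. By (\ref{onCurve}), $J$ maps $\gamma$ onto the graph of $b_t$. The following lemma is the source of the bound (\ref{keyIntro}).

\begin{lemma}\label{above.lem}
If $\Im z>0$ and $\theta(z)<1$, then $\Im J(z)>b_t(\Re J(z))$.
\end{lemma}

\begin{proof}
Let $a=\Re J(z)$ and $z_*=\gamma(a_0^t(a))$. Then $z_*\ne z$, the number $H(z_*)$ is real, and $J(z)-J(z_*)=i\,(\Im J(z)-b_t(a))$. By Lemma \ref{contraction.lem},
\begin{align*}
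0&<|z-z_*|^2-|tG(z)-tG(z_*)|^2\\
&=\Re\Bigl[\bigl(H(z)-H(z_*)\bigr)\overline{\bigl(J(z)-J(z_*)\bigr)}\Bigr]
=\Im H(z)\cdot\bigl(\Im J(z)-b_t(a)\bigr),
\end{align*}
and $\Im H(z)>0$ by (\ref{ImHJ}).
\end{proof}

The first equality above is the one behind Minty's correspondence between contractions and monotone maps \cite{Minty}.

\subsection{Biane's formula}

We will use the following result of \cite{Biane} to compute a total mass. We include a proof, since it takes only a few lines at this point.

\begin{proposition}[Biane]\label{biane.prop}
The law $\nu$ of $x_0+\sigma_t$ has density $v_t(\psi_t^{-1}(\xi))/(\pi t)$ at $\xi\in\mathbb{R}$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{dyson.prop} with $A_0=x_0$, $\zeta=1$, and $\lambda=\xi$. Then $g$ is real, and $r/\pi$ is the Poisson integral of $\nu$ at $\xi+i\varepsilon$. The point (\ref{zDef}) is $z=\xi-tg+i(\varepsilon+tr)$, and (\ref{gr}) says that $G(z)=g-ir$. Thus $H(z)=\xi+i\varepsilon$. By (\ref{ImHJ}) we have $\theta(z)<1$, so $z\in D$ and $g^2+r^2<1/t$.

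As $\varepsilon\to0$, the point $z$ therefore stays bounded. Any limit point lies in $D$ and is sent by $H$ to the real number $\xi$. It thus lies on $\gamma$ and equals $\gamma(\psi_t^{-1}(\xi))$. Hence $tr=\Im z-\varepsilon$ converges boundedly to $v_t(\psi_t^{-1}(\xi))$. Since the Poisson integrals of $\nu$ converge weakly to $\nu$, the result follows.
\end{proof}

\section{Inside the domain}

\subsection{Removing the regularization}

We now find the limit of $g_A$ for $A=x_0+i\sigma_t$, holding $\lambda$ fixed throughout.

\begin{proposition}\label{inside.prop}
Let $A=x_0+i\sigma_t$. Then $|g_A|<1/\sqrt t$ everywhere, and for $\lambda=a+ib\in\Omega_t$,
\[
\lim_{\varepsilon\to0^+}g_A(\lambda,\varepsilon)=\frac1t\left(a_0^t(a)-a-\frac{ib}{2}\right).
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{dyson.prop} with $A_0=x_0$ and $\zeta=i$. Write $\lambda_0=u+ib_0$, let $z$ be the point (\ref{zDef}), and abbreviate $\theta=\theta(z)$. By (\ref{gr}), the relations $\lambda=\lambda_0-tg$ and $\varepsilon=\varepsilon_0-tr$ read
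\begin{equation}\label{three}
a=\Re J(z),\qquad b=(1+\theta)b_0,\qquad\varepsilon=(1-\theta)\varepsilon_0 .
\end{equation}
The last relation forces $\theta<1$, so $|g|<1/\sqrt t$ by (\ref{grBound}). Lemma \ref{above.lem} and (\ref{ImHJ}) now give
\[
b_t(a)^2<(\Im J(z))^2=(1+\theta)^2(b_0^2+\varepsilon_0^2)<b^2+4\varepsilon_0^2,
\]
which is (\ref{keyIntro}).

Suppose that $\lambda\in\Omega_t$, and put $\delta=\frac12\sqrt{b_t(a)^2-b^2}>0$. Then
\[
\Im z\ge\varepsilon_0>\delta,\qquad 0<1-\theta=\varepsilon/\varepsilon_0<\varepsilon/\delta .
\]
As $\varepsilon\to0$, we thus have $\theta(z)\to1$, and in particular $z$ stays bounded. Any limit point $z_*$ satisfies $\Im z_*\ge\delta$, $\theta(z_*)=1$, and $\Re J(z_*)=a$. It therefore lies on $\gamma$ and, by (\ref{onCurve}), equals $\gamma(a_0^t(a))$. Hence $u\to a_0^t(a)$, while $b_0\to b/2$ by (\ref{three}). Since $tg=\lambda_0-\lambda$, the proof is complete.
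\end{proof}

\subsection{The density and its total mass}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Point \ref{def.point} follows from Proposition \ref{homeo.prop} and (\ref{abFormulas}). By Proposition \ref{inside.prop} and Lemma \ref{limit.lem}, the Brown measure has, on $\Omega_t$, the density
\[
\frac1{2\pi t}\left(\frac{\partial}{\partial a}+i\frac{\partial}{\partial b}\right)
\left(a_0^t(a)-a-\frac{ib}2\right)=\frac1{2\pi t}\left(\frac{da_0^t(a)}{da}-\frac12\right).
\]
This equals $q'(a)/(4\pi t)$, where
\[
q(a):=2a_0^t(a)-a=\psi_t(a_t^{-1}(a)).
\]
By Proposition \ref{homeo.prop}, $q$ is a homeomorphism of $\mathbb{R}$ with $q'>0$ on $\{b_t>0\}$. This proves Point \ref{density.point}.

By Proposition \ref{biane.prop}, the density of $\nu$ at $q(a)$ is $b_t(a)/(2\pi t)$. For any bounded Borel function $f$, integrating first in $b$ gives
\begin{equation}\label{mass}
\int_{\Omega_t}f(q(a))\,w_t(a+ib)\,da\,db
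=\int_{\{b_t>0\}}f(q(a))\,\frac{b_t(a)}{2\pi t}\,q'(a)\,da=\int_{\mathbb{R}}f\,d\nu .
\end{equation}
Taking $f=1$ shows that $\Omega_t$ has Brown measure $1$. As the Brown measure is a probability measure and $w_t>0$, Point \ref{mass.point} follows.
\end{proof}

\begin{remark}
In the body of \cite{HH}, the complement of $\Omega_t$ is also described as the union of $J(D)$ and its complex conjugate. We have not needed this description, but it follows from the same equations. By (\ref{onCurve}) and Lemma \ref{above.lem}, it suffices to show that $a+ib\in J(D)$ when $b>b_t(a)$. The points $z$ in (\ref{three}) stay bounded as $\varepsilon\to0$, by (\ref{grBound}). A limit point $z_*\in D$ has $\Re J(z_*)=a$ and $\Im J(z_*)\ge b>b_t(a)$, so it lies above $\gamma$ and $\theta(z_*)<1$. Along the corresponding subsequence, $\varepsilon_0=\varepsilon/(1-\theta)\to0$, and hence $J(z_*)=a+ib$.
\end{remark}

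\section{The push-forward results}\label{push.sec}

The objects in Theorem \ref{push.thm} are
\begin{gather*}
\Lambda_t=\{u+ib_0\in\mathbb{C}\mid|b_0|<v_t(u)\},\\
U_t(u+ib_0)=a_t(u)+2ib_0,\qquad Q_t(a+ib)=q(a).
\end{gather*}
By Proposition \ref{homeo.prop} and (\ref{abFormulas}), $U_t$ is a homeomorphism of $\mathbb{C}$ that takes $\Lambda_t$ diffeomorphically onto $\Omega_t$, and hence takes $\overline{\Lambda}_t$ onto $\overline{\Omega}_t$.

\begin{proof}[Proof of Theorem \ref{push.thm}]
The assertion about $Q_t$ is (\ref{mass}). For the other assertions, write $c_t=\sigma'+i\sigma''$, where $\sigma'$ and $\sigma''$ are semicircular with variance $t/2$ and $x_0,\sigma',\sigma''$ are free. Let $g$ and $r$ be the values of $g_{x_0+c_t}$ and $r_{x_0+c_t}$ at $(\lambda,\varepsilon)$. Apply Proposition \ref{dyson.prop} twice, with variance $t/2$, to remove first $i\sigma''$ and then $\sigma'$. The two shifts of $\lambda$ cancel, so (\ref{gr}) holds with $\lambda_0=\lambda=u+ib_0$ and $\varepsilon_0=\varepsilon+tr$.

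As before, $\varepsilon=(1-\theta(z))\varepsilon_0$, so $\theta(z)<1$. This gives $|g|<1/\sqrt t$ and $\varepsilon_0^2>v_t(u)^2-b_0^2$. If $\lambda\in\Lambda_t$, it follows that $\theta(z)\to1$ as $\varepsilon\to0$. Hence $z\to\gamma(u)$ and $tg\to\phi(u)-ib_0$. By Lemma \ref{limit.lem}, $\Brown(x_0+c_t)$ has density
\[
\frac{\phi'(u)+1}{2\pi t}=\frac{\psi_t'(u)}{2\pi t}
\]
on $\Lambda_t$, which is the formula of Ho and Zhong \cite{HZ}. The push-forward of this density under $U_t$ is
\[
\frac{\psi_t'(u)}{2\pi t}\cdot\frac{1}{2a_t'(u)}=\frac{q'(a)}{4\pi t}=w_t(a+ib),\qquad a+ib=U_t(u+ib_0).
\]
Since $w_t$ has integral $1$ over $\Omega_t$, the set $\Lambda_t$ carries all of $\Brown(x_0+c_t)$, and $U_t$ pushes that measure forward to $\Brown(x_0+i\sigma_t)$.
\end{proof}

\end{document}
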